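\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Minimal length of self-bound quantum droplets to all orders in the generalized uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the uncertainty relation and the minimal length of a self-bound droplet in a weakly interacting one-dimensional Bose-Bose mixture, to all orders in the parameter $\beta$ of the generalized uncertainty principle and without a trial function.
The deformation is included in the Lee-Huang-Yang energy, which we obtain in closed form.
This contribution, absent from the earlier treatment, starts at order $\sqrt\beta$ and dominates the quartic kinetic term.
We solve the resulting Gross-Pitaevskii equation by quadrature and prove that, for every $\beta$, the smallest droplet width lies between $L$ and $1.036L$, where $L$ is read off from the equation of state.
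An exact many-body argument shows that the mixture collapses once the fundamental length exceeds the mean of its two scattering lengths.
Under stated assumptions on the reference frame and the viewing direction, the round shape of potassium droplets lowers the droplet bound on $\beta_0$ from $10^{49}$ to about $4\times10^{43}$.
\end{abstract}

\maketitle

\section{Introduction}

A smallest resolvable distance is a common feature of approaches to quantum gravity (QG). At low energies it is usually modeled by replacing the Heisenberg uncertainty principle (HUP) with a generalized uncertainty principle (GUP) \cite{Mag,Kempf,Das2}. Its strength $\beta_0$ has been constrained in many systems \cite{Bosso,Gao}, and its effects have been worked out for ideal, contact-interacting, dipolar and quadrupolar Bose gases \cite{Das,Boudj,Boudj1,Quad}.

Quantum droplets \cite{Petrov,Petrov1,Cab,Sem} are attractive in this context because no trap sets their size or shape. They result from a balance between the mean-field energy and the Lee-Huang-Yang (LHY) energy of zero-point fluctuations \cite{LHY}. Tahar Taiba and Boudjem\^aa \cite{TB} proposed to use them as probes of the GUP. They added a fourth derivative to the generalized Gross-Pitaevskii equation (GGPE) of a one-dimensional (1D) mixture and inserted a super-Gaussian ansatz. To first order in the dimensionless deformation $\bar\beta$, this gave a droplet-GUP, a minimal length $(\Delta x)_{\min}\approx\sqrt{18.5\bar\beta}$ for large droplets, and the estimate $\beta_0\sim10^{49}$.

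That treatment leaves the LHY term undeformed. However, the LHY energy comes from wavelengths much shorter than the droplet, and these are the most sensitive to the GUP. Related corrections are known for one-component gases in three dimensions (3D) with a deformed density of states \cite{Boudj,Boudj1}, for finite-range forces \cite{Capp,Chiq} and for droplets in a lattice \cite{Morera}. In the absence of the GUP, the smallest width of a 1D droplet was studied in Ref.~\cite{AM}.

The purpose of the present work is to obtain the droplet-GUP and its minimal length to all orders in the deformation, with the fluctuations deformed as well. Like Refs.~\cite{Petrov1,TB}, we rely on Bogoliubov theory and the local density approximation.

First, we find the exact stability threshold of the deformed mixture and its LHY energy. We then construct all the droplets of the new GGPE and establish our main result, Eqs.~(\ref{Lexp}) and (\ref{main}), which fixes their minimal length to within $3.6\%$. Next we discuss the density and the width. Finally, we return to the $^{39}$K experiment \cite{Sem} and derive a conditional bound on $\beta_0$ from the shape of the droplets.

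\section{Quantum droplets with the GUP}

\subsection{Model}

Two bosonic species of equal mass and population interact through contact couplings $g_1=g_2=g>0$ and $g_{12}<0$. We write $\delta g=g+g_{12}$ and set $\hbar=m=1$. The Hamiltonian is
\begin{align}\label{H}
\hat H=\int dx\Big[&\sum_{j=1,2}\Big(\frac12\hat\psi_j^\dagger K^2\hat\psi_j+\frac g2\hat\psi_j^{\dagger2}\hat\psi_j^2\Big)\nonumber\\
&+g_{12}\hat\psi_1^\dagger\hat\psi_2^\dagger\hat\psi_2\hat\psi_1\Big],
\end{align}
where $K$ is the momentum of one atom. The equation studied in Ref.~\cite{TB},
\begin{equation}\label{old}
i\partial_t\psi=\Big[-\frac{\partial_x^2}2+\beta\partial_x^4+\delta g|\psi|^2-\frac{\sqrt2}{\pi}g^{3/2}|\psi|\Big]\psi ,
\end{equation}
uses $K^2=k^2+2\beta k^4$ for the condensate and $K=k$ for the fluctuations, with $k=-i\partial_x$. Its length unit is $x_0=\pi\sqrt{\delta g/(2g^3)}$, and $\bar\beta=\beta/x_0^2$.

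\subsection{Generalized uncertainty principle}

We keep the full Kempf-Mangano-Mann algebra \cite{Kempf}, $[x,K]=i(1+\ell^2K^2)$, which implies
\begin{equation}\label{GUP}
\Delta x\,\Delta K\ge\frac12\left[1+\ell^2(\Delta K)^2\right].
\end{equation}
It is represented by \cite{Pedram,Samar}
\begin{equation}\label{rep}
K=\frac{\tan(\ell k)}{\ell},\qquad |k|<\frac{\pi}{2\ell}.
\end{equation}
We call $\ell$ the fundamental length. Expanding the tangent reproduces the kinetic term of Eq.~(\ref{old}) if
\begin{equation}\label{conv}
\ell^2=3\beta=3\beta_0\ell_p^2 ,
\end{equation}
with $\ell_p$ the Planck length. This defines $\beta_0$ throughout. The fields in Eq.~(\ref{H}) contain only the modes (\ref{rep}). This is the definition of the contact force used by Samar and Tkachuk, who solved the two-body problem and found corrections of order $\sqrt\beta$ \cite{Samar}.

For two atoms with zero total momentum and energy $-p^2$, the scattering amplitude $\mathcal T$ obeys
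\[
\frac1{\mathcal T}=\frac1g+\int\frac{dk}{2\pi}\frac1{K^2+p^2}=\frac1g+\frac1{2p(1+\ell p)},
\]
where we used $dk=dK/(1+\ell^2K^2)$. The 1D scattering length is defined by $1/\mathcal T=1/(2p)-a/2+O(p)$. Hence
\begin{equation}\label{a}
a=\ell-2/g,\qquad a_{12}=\ell-2/g_{12}.
\end{equation}

Two many-body properties can now be obtained without approximation. Since $[\hat\psi_j(x),\hat\psi_j^\dagger(x)]=1/(2\ell)$ is finite, the interaction energy of $N$ atoms equals
\begin{equation}\label{squares}
\int dx\Big[\frac{\delta g}4(\hat n_1+\hat n_2)^2+\frac{g-g_{12}}4(\hat n_1-\hat n_2)^2\Big]-\frac{gN}{4\ell},
\end{equation}
with $\hat n_j=\hat\psi_j^\dagger\hat\psi_j$. For $\delta g\ge0$ the integral is nonnegative, and
\begin{equation}\label{lower}
\frac EN\ge\frac{\langle K^2\rangle}2-\frac g{4\ell},
\end{equation}
where the average is taken over all atoms. For $\delta g<0$, placing all atoms in one orbital $f$ gives $E=\tfrac14\delta gN^2\int|f|^4dx+O(N)$, so that $E/N\to-\infty$. By Eq.~(\ref{a}), $(a+a_{12})/2=\ell+\delta g/(g|g_{12}|)$. The energy per atom is therefore bounded below if and only if
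\begin{equation}\label{crit}
\ell\le\ell_c\equiv\frac{a+a_{12}}2 .
\end{equation}
In this stable regime, Eq.~(\ref{lower}) gives $\langle K^2\rangle\le g/(2\ell)$ for any state with $E\le0$. Together with Eq.~(\ref{GUP}), this yields
\begin{equation}\label{manybody}
(\Delta x)^2\ge\frac{\ell}{2g}
\end{equation}
for the density profile of every self-bound state.

\subsection{GUP-generalized Gross-Pitaevskii equation}

From now on $\delta g>0$, and we work to leading order in the weak-coupling parameter
\begin{equation}\label{eta}
\eta=\delta g/g+\ell g\simeq g\ell_c\ll1 .
\end{equation}
The ratio of the two terms in $\eta$ is arbitrary, and so is $\bar\beta$.

At total density $n$ the two Bogoliubov branches are $\sqrt{E_k(E_k+2c_\pm^2)}$, where $E_k=K^2/2$ and $c_\pm^2=(g\mp g_{12})n/2$. A branch with sound velocity $c$ has the zero-point energy density
\[
\frac12\int\frac{dk}{2\pi}\Big[\sqrt{E_k(E_k+2c^2)}-E_k-c^2\Big]=-\frac{c^2}{2\pi\ell}h(2\ell c),
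\]
where the substitution $K=2cs$ gives
\begin{equation}\label{hdef}
h(z)=z\int_0^\infty\frac{(\sqrt{1+s^2}-s)^2}{1+z^2s^2}\,ds .
\end{equation}
We expand the square and use $\sqrt{1+s^2}$ as the variable in the cross term. The linearly divergent parts cancel, leaving
\begin{equation}\label{h}
h(z)=\frac\pi2+\frac{2z-\pi+2\sqrt{1-z^2}\arccos z}{z^2}.
\end{equation}
For $z>1$ the last product is $-\sqrt{z^2-1}\,\mathrm{arccosh}\,z$.

The proofs below rest on the equivalent form
\begin{equation}\label{stieltjes}
h(z)=2\int_0^1\sqrt{1-t^2}\,\frac{zt}{1+zt}\,dt .
\end{equation}
To verify it, set $t=\cos\theta$, write
\[
\frac{t-t^3}{1+zt}=-\frac{t^2}z+\frac t{z^2}+\frac{1-z^2}{z^3}\Big(\frac1{1+zt}-1\Big),
\]
and use $\int_0^{\pi/2}d\theta/(1+z\cos\theta)=\arccos z/\sqrt{1-z^2}$. Equation (\ref{stieltjes}) shows that $h$ rises from $0$ to $\pi/2$, and that
\begin{equation}\label{hp}
h'(z)=2\int_0^1\frac{t\sqrt{1-t^2}}{(1+zt)^2}dt=\frac23-\frac\pi4z+\frac45z^2-\cdots
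\end{equation}
is positive, decreasing and convex for all $z\ge0$.

The soft branch contributes at most a fraction $c_-^2/c_+^2=O(\eta)$ of the zero-point energy, and $c_+^2\simeq gn$. The energy per atom is thus
\begin{equation}\label{eos}
\varepsilon(n)=\frac{\delta g}4n-\frac g{2\pi\ell}h(z),\qquad z=2\ell\sqrt{gn}.
\end{equation}
For $\ell\to0$ the second term becomes $-2g^{3/2}\sqrt n/(3\pi)$, the result of Ref.~\cite{Petrov1}. For $z\to\infty$ it saturates at $-g/(4\ell)$, which is exactly the constant in the many-body bound (\ref{lower}).

With $\phi=\sqrt2\psi$ and $n=|\phi|^2$, the local density approximation gives
\begin{equation}\label{func}
E[\phi]=\int\Big[\frac12|K\phi|^2+n\,\varepsilon(n)\Big]dx .
\end{equation}
The corresponding GGPE, projected on the modes (\ref{rep}), reads
\begin{equation}\label{GGPE}
i\partial_t\phi=\Big[\frac{K^2}2+\frac{\delta g}2n-\frac g{2\pi\ell}\Big(h+\frac z2h'\Big)\Big]\phi .
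\end{equation}

\section{Self-bound quantum droplet-GUP}

\subsection{Maximal momentum uncertainty}

The derivative $\varepsilon'(n)=\delta g/4-\ell g^2h'(z)/(\pi z)$ increases strictly from $-\infty$ to $\delta g/4$. So $\varepsilon$ has a single minimum, at the bulk density $n_0$. We define the tension $\tau=-n\varepsilon'$, which is minus the pressure divided by the density:
\begin{equation}\label{tau}
\tau=\frac g{4\pi\ell}\,z\,[h'(z)-\kappa z],\qquad\kappa=\frac{\pi\,\delta g}{4\ell g^2}.
\end{equation}
It is positive precisely for $0<n<n_0$. Let $n_s$ be a density at which it is largest, and put
\begin{equation}\label{Ldef}
\Pi=\tau(n_s)=\max_n\tau,\qquad L=\frac1{2\sqrt\Pi}.
\end{equation}

To bracket $L$, we bound $zh'$ on both sides. Convexity of $h'$ gives $zh'\ge\frac23z-\frac\pi4z^2$. For the other direction, let $\chi(s)=s-s^2$ for $s\le\frac12$ and $\chi(s)=\frac14$ for $s>\frac12$. This function is concave and satisfies $s/(1+s)^2\le\chi(s)$. The weight $2\sqrt{1-t^2}$ on $[0,1]$ has mass $\pi/2$ and mean $4/(3\pi)$, so Jensen's inequality gives
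\[
zh'(z)\le\frac\pi2\,\chi\Big(\frac{4z}{3\pi}\Big).
\]
The right side equals $\frac23z-\frac8{9\pi}z^2$ up to its maximum and is constant afterwards. Since $\max_z(\frac23z-bz^2)=1/(9b)$, the two estimates yield
\begin{equation}\label{Lexp}
L^2=\frac{9\pi^2}4\frac{\delta g}{g^3}+\vartheta\,\frac\ell g,\qquad 8\le\vartheta\le\frac{9\pi^2}4 .
\end{equation}
The number $\vartheta$ depends only on $\kappa$. By Eq.~(\ref{hp}), it tends to $9\pi^2/4$ as $\ell\to0$.

We now apply a scaling argument of Derrick type \cite{Derrick}. Let $\phi$ minimize the energy (\ref{func}) at fixed $N$, or be any trial state whose width has been optimized. For $0<\lambda<1$, the dilated state $\phi_\lambda=\sqrt\lambda\,\phi(\lambda x)$ has the same norm and contains only allowed modes. Convexity of the tangent gives $K(\lambda k)^2\le\lambda^2K(k)^2$. The interaction energy becomes $\int n\,\varepsilon(\lambda n)dx$, and
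\[
\varepsilon(\lambda n)-\varepsilon(n)=\int_{\lambda n}^n\tau(n')\frac{dn'}{n'}\le\Pi\ln\frac1\lambda .
\]
It follows that
\[
0\le\frac{E[\phi_\lambda]-E[\phi]}N\le\Pi\ln\frac1\lambda-\frac{1-\lambda^2}2\langle K^2\rangle .
\]
Letting $\lambda\to1$ gives $\langle K^2\rangle\le\Pi$. The lower bound on $\Delta x$ in Eq.~(\ref{GUP}) decreases with $\Delta K$ for $\ell\Delta K<1$, and Eq.~(\ref{Lexp}) ensures $\ell^2\Pi\le\ell g/32<1$. We obtain, for every $N$,
\begin{equation}\label{cap}
\Delta K\le\frac1{2L},\qquad\Delta x\ge L+\frac{\ell^2}{4L}.
\end{equation}
Self-binding thus limits the momentum spread, and this limit produces the minimal length of the droplet.

The same argument applies to Eq.~(\ref{old}), whose kinetic energy density is $\frac12|\partial_x\psi|^2+\beta|\partial_x^2\psi|^2$. In the units of Ref.~\cite{TB} one has $\tau=|\psi|/3-|\psi|^2/2$, so that $\langle k^2\rangle+2\bar\beta\langle k^4\rangle\le1/18$. Using $\langle k^4\rangle\ge\langle k^2\rangle^2$ and the HUP, we find
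\begin{equation}\label{oldbound}
(\Delta x)^2\ge\frac94\Big(1+\sqrt{1+4\bar\beta/9}\Big)x_0^2 .
\end{equation}
This holds for all $\bar\beta\ge0$ and for small and large droplets alike. At small $\bar\beta$ it is stronger than $\Delta x\gtrsim\sqrt{18.5\bar\beta}\,x_0$, which vanishes with $\bar\beta$.

\subsection{Exact wave-packets and uncertainty relation}

Equations (\ref{Lexp}) and (\ref{cap}) give $\ell^2(\Delta K)^2\le\eta/32$. The deformation of the condensate kinetic energy is therefore no larger than terms already dropped in Eq.~(\ref{eos}). To leading order in $\eta$, a droplet $\phi(x)e^{-i\mu t}$ is a finite-energy, normalizable solution of
\begin{equation}\label{stat}
-\tfrac12\phi''+(n\varepsilon)'\phi=\mu\phi .
\end{equation}
All orders in $\ell$ are retained through $h$. We solve this equation with no further approximation, by the classical first-integral method \cite{BL}.

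The current $\mathrm{Im}(\phi^*\phi')$ and the quantity $\frac12|\phi'|^2-n(\varepsilon-\mu)$ are constant and integrable, so both vanish. A zero of $\phi$ would then also be a zero of $\phi'$, forcing $\phi\equiv0$. Thus $\phi$ can be taken positive. Place its maximum, of density $n_*$, at $x=0$. Then $\mu=\varepsilon(n_*)$ and $\varepsilon(n)\ge\mu$ for $n<n_*$, which requires $n_*\le n_0$. Equality gives the uniform liquid. For each $n_*<n_0$ there is exactly one droplet,
\begin{equation}\label{profile}
|x|=\int_n^{n_*}\frac{dn'}{2n'\nu(n')},\quad\nu(n)=\sqrt{2[\varepsilon(n)-\varepsilon(n_*)]}.
\end{equation}
Its atom number is
\[
N=\int_0^{n_*}\frac{dn}\nu=\int_0^1ds\Big[2\int_s^1\frac{-\varepsilon'(rn_*)}{n_*}dr\Big]^{-1/2}.
\]
Because $-\varepsilon'$ is positive and decreasing, $N$ increases strictly with $n_*$. It vanishes as $n_*\to0$ and diverges as $n_*\to n_0$. Hence every $N$ has a unique droplet, up to translations and a phase. All these droplets meet the Vakhitov-Kolokolov stability criterion $d\mu/dN<0$ \cite{VK}.

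Changing the integration variable from $x$ to $n$ gives the droplet-GUP in parametric form:
\begin{equation}\label{dGUP}
(\Delta x)^2=\frac1N\int_0^{n_*}\!\frac{x^2dn}\nu,\quad(\Delta K)^2=\frac1N\int_0^{n_*}\!\nu\,dn .
\end{equation}
For small droplets $\varepsilon\propto-\sqrt n$ and $\phi\propto\mathrm{sech}^2$, so that
\begin{equation}
\Delta x\,\Delta K\to\sqrt{(\pi^2-6)/15}\simeq0.508
\end{equation}
for any $\ell$. For large droplets the edges decay at a rate independent of $N$, and the plateau has length $N/n_0$ to leading order. Then $\Delta x\simeq N/(\sqrt{12}\,n_0)$, and
\begin{equation}
\Delta x\,(\Delta K)^2\to\frac1{\sqrt6\,n_0}\int_0^{n_0}\!\sqrt{\varepsilon(n)-\varepsilon(n_0)}\,dn .
\end{equation}
These two limits take the place of the Gaussian and super-Gaussian relations of Ref.~\cite{TB}.

\subsection{Minimal uncertainty}

Let $(\Delta x)_{\min}$ be the smallest $\Delta x$ on the curve (\ref{dGUP}). Equation (\ref{profile}) gives $(\ln n)'=-2\nu$ for $x>0$, and hence
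\begin{equation}\label{log}
(\ln n)''=-4\tau(n).
\end{equation}
An integration by parts yields
\[
(\Delta K)^2=-\frac1{4N}\int n(\ln n)''dx=\frac1N\int n\tau\,dx\le\Pi .
\]
By the HUP, every droplet has $\Delta x\ge L$. We now show, in three steps, that one of them nearly attains this value.

First, put $y=\sqrt{n/n_s}$. By Eq.~(\ref{tau}) and the convexity of $h'$, the ratio $\tau/y$ is convex in $y$. At $y=1$, where $\tau$ is stationary, this ratio has value $\Pi$ and slope $-\Pi$. It lies above its tangent, so
\begin{equation}\label{comp}
\tau\ge\tilde\tau\equiv\Pi\,(2y-y^2).
\end{equation}

Second, $\tilde\tau$ is the tension of an undeformed mixture with suitable couplings. Its droplets are known \cite{Petrov1}:
\[
\tilde y(x)=\frac{2\sinh\alpha\tanh\alpha}{\cosh\alpha+\cosh qx},\qquad q=\frac{\sqrt2\tanh\alpha}L,
\]
with $\alpha>0$ and $\tilde y(0)<2$. To compute their width we use
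\[
\int_{-\infty}^\infty\frac{\{1,\,s^2\}\,ds}{\cosh\alpha+\cosh s}=\frac{2\alpha}{\sinh\alpha}\Big\{1,\,\frac{\pi^2+\alpha^2}3\Big\}.
\]
Differentiating in $\alpha$ squares the denominator, and the ratio of the two derivatives gives
\begin{equation}\label{var}
\frac{(\widetilde{\Delta x})^2}{L^2}=\frac{\coth^2\alpha}6\Big[\pi^2+\alpha^2-\frac{2\alpha^2}{\alpha\coth\alpha-1}\Big].
\end{equation}
For $\alpha=3/2$ the right side is $1.0725\ldots<1.036^2$.

Third, let $\tilde n=n_s\tilde y^2$ with this $\alpha$, and consider the droplet (\ref{profile}) with the same peak density $n_*=\tilde n(0)$. It exists because $\tau(n_*)\ge\tilde\tau(n_*)>0$. For $x>0$, the function $w=\ln(n_*/n)$ obeys
\[
w'=F(w)\equiv\Big[8\int_0^w\tau(n_*e^{-s})\,ds\Big]^{1/2},
\]
and likewise $\tilde w'=\tilde F(\tilde w)$. Equation (\ref{comp}) gives $F\ge\tilde F$. Since $x=\int_0^wds/F(s)$, we have $w\ge\tilde w$ at every $x$. Moreover $\tilde F$ is increasing, so
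\[
w'=F(w)\ge\tilde F(w)\ge\tilde F(\tilde w)=\tilde w'.
\]
Thus $n/\tilde n$ does not increase with $|x|$. Its covariance with $x^2$ under the weight $\tilde n$ is then nonpositive, which means $\Delta x\le\widetilde{\Delta x}$.

We conclude that, for all positive $g$, $\delta g$ and $\ell$, the droplets of Eq.~(\ref{stat}) satisfy
\begin{equation}\label{main}
\boxed{\;L\le(\Delta x)_{\min}\le1.036\,L\;}
\end{equation}
with $L=\hbar/(2\sqrt{m\Pi})$ in ordinary units.

Two checks are available. For $\ell\to0$, Eq.~(\ref{main}) places $(\Delta x)_{\min}/x_0$ between $2.12$ and $2.20$, and the Gaussian estimate of Ref.~\cite{AM} is $2.18$. For $\delta g\to0$, Eq.~(\ref{Lexp}) gives $L\propto\sqrt{\ell/g}\propto\beta^{1/4}$, which is the scaling of the exact many-body bound (\ref{manybody}).

\section{Equilibrium properties}

\subsection{Density profiles}

Since $\tau>0$ inside a droplet, Eq.~(\ref{log}) shows that $\ln n$ is concave. The plateau therefore has no oscillations, at any $\ell$, in contrast with the profiles reported for Eq.~(\ref{old}) \cite{TB}. Its height $n_0=z_0^2/(4\ell^2g)$ is fixed by $h'(z_0)=\kappa z_0$. The GUP thus changes the bulk density, which a derivative term cannot do.

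To first order in $\ell$, Eqs.~(\ref{hp}) and (\ref{eos}) amount to the replacement
\begin{equation}\label{shift}
\delta g\to\delta g+\ell g^2
\end{equation}
in the undeformed GGPE. The relative correction $\ell g^2/\delta g$ is of order $\sqrt\beta$. It exceeds $\bar\beta$ by the large factor $3\pi^2/(2\ell g)$.

These solutions are consistent with the approximations made in Sec.~II. From $h'\le2/3$ we have $\Pi\le g^{3/2}\sqrt{n_s}/(3\pi)$, while Eq.~(\ref{Lexp}) gives $\Pi\ge g^2/(9\pi^2\eta)$. The Bogoliubov parameter therefore obeys $\sqrt{g/n_s}\le3\pi\eta$. Also $L\ge\sqrt{8\eta}/g$, so the ratio of the healing length $(gn_s)^{-1/2}$ to $L$ is $O(\sqrt\eta)$. Both quantities vanish with $\eta$, uniformly in $\kappa$. This covers the narrowest droplets and all larger ones.

\subsection{Droplet width}

The direction in which the GUP changes the width depends on what is held fixed. At fixed $g$ and $\delta g$, the tension $\tau=g^{3/2}\sqrt n\,h'(z)/(2\pi)-\delta g\,n/4$ decreases with $\ell$ at each density. Then $L$ grows and $n_0$ falls.

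An experiment, however, fixes the scattering lengths (\ref{a}), and these already contain the shift (\ref{shift}). To leading order in $\eta$, it fixes $g$ and $\ell_c=\ell+\delta g/g^2$. In these variables
\begin{equation}
\tau=\frac{g^{3/2}\sqrt n}{2\pi}\Big[h'(z)+\frac\pi4z\Big]-\frac{g^2\ell_c}4\,n .
\end{equation}
The bracket is convex and has zero slope at $z=0$, so it increases with $z$. At fixed scattering lengths, $n_0$ therefore grows and $L$ \emph{decreases} over the whole range $0<\ell<\ell_c$. Equation (\ref{hp}) gives
\begin{align}
n_0&=\frac{16}{9\pi^2g\ell_c^2}\Big[1+\frac{256}{15\pi^2}\frac{\ell^2}{\ell_c^2}+\cdots\Big],\\
L&=\frac{3\pi}2\sqrt{\frac{\ell_c}g}\Big[1-\frac{32}{15\pi^2}\frac{\ell^2}{\ell_c^2}+\cdots\Big].
\end{align}
In this regime $\bar\beta\simeq2\eta\,\ell^2/(3\pi^2\ell_c^2)$. The observable effect is thus a compression, and it is larger by a factor of order $1/\eta$ than the dilation predicted by Eq.~(\ref{old}). As $\ell\to\ell_c$ we have $\kappa\to0$ and $n_0\to\infty$, in agreement with the exact threshold (\ref{crit}).

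\section{Experimental test}

The $^{39}$K droplets of Ref.~\cite{Sem} are three-dimensional. We apply Eq.~(\ref{rep}) to $|\mathbf k|$, which extends the representation $\mathbf K=\mathbf k(1+\beta k^2)$ of Refs.~\cite{Das2,TB}.

Consider first a droplet at rest in the frame where Eq.~(\ref{H}) holds. The 3D scattering length obeys
\[
\frac1{4\pi a}=\frac1g+\int\frac{d^3k}{(2\pi)^3K^2}=\frac1g+\frac C{4\pi\ell},
\]
with $C=2\ln2-\pi^2/12$, and similarly for $a_{12}$. For $|a_{12}|>a$, this makes $\delta g$ negative when $\ell>2C/(a^{-1}-|a_{12}|^{-1})$. Both the mean-field and the zero-point energy per atom then decrease with $n$, and no liquid exists. For the representative values $a=50$ and $|a_{12}|=55$ Bohr radii, the existence of droplets requires $\ell\lesssim33$\,nm, or $\beta_0\lesssim10^{54}$. A droplet at rest cannot probe $\beta_0=10^{49}$ with present accuracy. That value means $\ell\simeq0.09$\,nm, for which $z^2\sim10^{-6}$ at $n\sim10^{15}$\,cm$^{-3}$.

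The motion of the laboratory gives a more sensitive test. Neither Eq.~(\ref{H}) nor Eq.~(\ref{old}) is Galilean invariant (see Ref.~\cite{Gal} for this issue in GUP models). A moving observer therefore sees an anisotropic mass, the type of signal sought in Lorentz-symmetry tests \cite{Hughes,Gomes}.

Let the laboratory move with velocity $\mathbf V$. Atoms at rest in it have a wave vector $\mathbf k_0\parallel\mathbf V$ at which $dE_k/dk=V$. With $T=\tan(\ell k_0)$, this reads
\begin{equation}\label{T}
T(1+T^2)=mV\ell/\hbar .
\end{equation}
Expanding $E_k$ about $\mathbf k_0$ gives the inverse masses along and across $\mathbf V$,
\[
m_\parallel^{-1}=(1+T^2)(1+3T^2),\qquad m_\perp^{-1}=\frac{T(1+T^2)}{\arctan T}.
\]
Higher terms have relative size $\ell T/\sigma$, where $\sigma\sim2\,\mu$m is the droplet size. This is about $10^{-3}$ or less for $\beta_0\le10^{49}$ and the speeds used below.

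Rescaling each coordinate by the square root of its mass makes the kinetic energy isotropic and keeps the interaction energy local. The droplet is spherical in the new coordinates. In the laboratory it is a spheroid elongated along $\mathbf V$, with axis ratio $\rho$ given by
\begin{equation}\label{rho}
\rho^2=(1+3T^2)\frac{\arctan T}T .
\end{equation}
This ratio depends on neither the atom number nor the equation of state. It increases with $T$, and $\rho>2$ at $T=5/4$. By Eq.~(\ref{T}),
\begin{equation}\label{bound}
\rho<2\quad\Longrightarrow\quad\ell<3.21\,\frac\hbar{mV}.
\end{equation}

In Ref.~\cite{Sem} the horizontal and vertical sizes always agreed within their error bars. The predicted ratio is
\[
\frac{\sigma_x^2}{\sigma_z^2}=\frac{1+(\rho^2-1)V_x^2/V^2}{1+(\rho^2-1)V_z^2/V^2}.
\]
We do not have the acquisition times or the azimuth of the imaging axis. We therefore \emph{assume} that the round images were not an accident of projection, and take $\rho<2$. Table~\ref{tab} lists the resulting bounds for three choices of the frame in which Eq.~(\ref{H}) holds.

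\begin{table}[h]
\begin{tabular}{lccc}
\hline\hline
Frame & $V$ (km/s) & $\ell\lesssim$ & $\beta_0\lesssim$\\
\hline
Center of the Earth & 0.335 & 16 pm & $3\times10^{47}$\\
Sun & 30 & 0.17 pm & $4\times10^{43}$\\
Microwave background & 370 & 14 fm & $3\times10^{41}$\\
\hline\hline
\end{tabular}
\caption{Bounds from Eqs.~(\ref{conv}) and (\ref{bound}) for $^{39}$K droplets, conditional on $\rho<2$. The first row uses only the rotation of the Earth at the latitude of Florence.}
\label{tab}
\end{table}

All three values lie below the droplet estimate $10^{49}$ \cite{TB} and the projection $1.75\times10^{53}$ for quadrupolar condensates \cite{Quad}. Time-stamped images taken over a day would remove the assumption on the projection. The bounds do not apply to versions of the GUP that preserve a deformed relativity principle. They also remain weaker than the best limits from atomic recoil and hydrogen spectroscopy \cite{Gao,Bosso}.

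\section{Conclusions}

We have described 1D quantum droplets to all orders in the GUP parameter. The leading effect of the deformation is carried by the zero-point fluctuations, whose energy is given by Eqs.~(\ref{h}) and (\ref{eos}). Each atom number has a unique droplet, with the uncertainty relation (\ref{dGUP}). The minimal length is set by the largest tension that the liquid can sustain, to within $3.6\%$ for every value of the deformation.

These results are proved for Eq.~(\ref{stat}), which has the same weak-coupling status as the usual GGPE. The collapse threshold (\ref{crit}) and the width bound (\ref{manybody}) hold for the full many-body Hamiltonian. The bounds on $\beta_0$ are conditional, and they single out the daily variation of a droplet's shape as the quantity to measure.

\end{document}
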